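\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\DeclareMathOperator{\K}{Ker}

\begin{document}
\title{Triple Massey products via second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and let $F$ be a field with a primitive $p$-th root of unity. By a theorem of Matzri, a triple Massey product of classes in $H^1(G_F,\Zp)$ contains zero whenever it is defined. We derive this theorem directly from Hilbert's Theorem 90, by polarizing quadratic functions on $\Zp$. One computation covers all primes and all triples of characters.
\end{abstract}

\maketitle

\section{Introduction}

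Throughout, $p$ is a prime, $F$ is a field containing a primitive $p$-th root of unity $\rho$, and $G=G_F$ is the absolute Galois group of $F$. We abbreviate $H^i(G,\Zp)$ to $H^i(G)$. Three characters $\chi_a,\chi_b,\chi_c\in H^1(G)$ with $\chi_a\cup\chi_b=\chi_b\cup\chi_c=0$ determine a subset $\langle\chi_a,\chi_b,\chi_c\rangle$ of $H^2(G)$, their triple Massey product. Min\'a\v{c} and T\^an \cite{MT1} conjectured that this subset always contains zero, and Matzri \cite{Mat} proved it. The purpose of this note is to give a short proof of his result, which is Theorem \ref{Main} below.

The earlier proofs are as follows:
\begin{enumerate}
\item For $p=2$, Hopkins and Wickelgren \cite{HW} treated global fields, and Min\'a\v{c} and T\^an \cite{MT1} treated all fields.
\item In \cite{Mat}, Matzri represents an element of the Massey product by an abelian crossed product of degree $p^2$, which he decomposes into two symbol algebras.
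\item Efrat and Matzri \cite{EM}, and Min\'a\v{c} and T\^an \cite{MT2}, replace the algebras by Galois cohomology. They deal separately with linearly dependent characters, construct a Heisenberg extension, and restrict the Massey product to a subgroup of index $p$. They then use the description of the relative Brauer group of a cyclic extension.
\item For odd $p$, Lam, Liu, Sharifi, Wake and Wang \cite[Theorem 6.2.1]{LLSWW} deduce the theorem from the vanishing of the products $\langle\chi,\dots,\chi,\chi_b\rangle$, using their theory of generalized Bockstein maps.
\item Merkurjev and Scavia give a proof for groups satisfying a formal version of Hilbert 90 in \cite{MS1}, and a proof through Galois algebras with unitriangular group in \cite{MS2}. See also \cite[\S1.6]{MS3}.
\end{enumerate}

Our strategy is to imitate the identity
\[
ij=\binom{i+j}{2}-\binom{i}{2}-\binom{j}{2}.
\]
For each $\chi$ with $\chi\cup\chi_b=0$, Hilbert 90 provides a cocycle whose values are quadratic functions on $\Zp$ with second difference $\chi_b$. We combine the cocycles of $\chi_a+\chi_c$, $\chi_a$ and $\chi_c$ as above and get a function which is affine in each of two variables. Its linear coefficients form a defining system, and its constant term trivializes the corresponding Massey cocycle.

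The closest earlier argument is the one in (4), and the idea of using $\chi_a+\chi_c$ together with $\chi_a$ and $\chi_c$ comes from there. The point added here is to let the quadratic functions take values in $F_{\rm sep}^\times$ rather than in $\Zp$. This brings in the prime $2$ at no cost, and the proof becomes a comparison of coefficients. It needs no norm equations, relative Brauer groups, Heisenberg extensions or division into cases.

Section 2 fixes the conventions and lists the standard facts we use. Section 3 constructs the quadratic cocycles, and Section 4 polarizes them and proves the theorem.

\section{Triple Massey products}

\subsection{Background}
All cochains are continuous and inhomogeneous, and $C^i(G)$ denotes the cochains with values in $\Zp$. For a $1$-cochain $\theta$ with values in a discrete $G$-module, and for $\varphi,\psi\in C^1(G)$, we have
\[
\partial\theta(g,h)=\theta(g)+g\theta(h)-\theta(gh),\qquad
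(\varphi\cup\psi)(g,h)=\varphi(g)\psi(h).
\]
The cup product on $H^1(G)$ is anticommutative \cite[(1.4.4)]{NSW}.

\begin{defn}
Let $\chi_a,\chi_b,\chi_c\in H^1(G)$. A defining system is a pair $\varphi_{a,b},\varphi_{b,c}\in C^1(G)$ with
\[
\partial\varphi_{a,b}=\chi_a\cup\chi_b,\qquad \partial\varphi_{b,c}=\chi_b\cup\chi_c .
\]
The set $\langle\chi_a,\chi_b,\chi_c\rangle\subseteq H^2(G)$ consists of the classes of the cocycles $\chi_a\cup\varphi_{b,c}+\varphi_{a,b}\cup\chi_c$, taken over all defining systems. It is said to be defined if it is non-empty, that is, if $\chi_a\cup\chi_b=\chi_b\cup\chi_c=0$ in $H^2(G)$.
\end{defn}

\subsection{The multiplicative group}
Let $A$ be the $G$-module $F_{\rm sep}^\times$, \emph{written additively}. We identify $\Zp$ with the $p$-torsion subgroup of $A$ by $k\mapsto\rho^k$. Since $\rho\in F$, the group $G$ acts trivially on this subgroup. Since $\operatorname{char}F\neq p$, we have $pA=A$. The only other property of $A$ we need is Hilbert's Theorem 90 \cite[(6.2.1)]{NSW}:
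\begin{equation}\label{H90}
H^1(U,A)=0\quad\text{for every open subgroup } U\leq G.
\end{equation}
Together with the exact sequence $0\to\Zp\to A\xrightarrow{p}A\to0$, it shows that
\begin{equation}\label{inj}
H^2(G)\longrightarrow H^2(G,A)\quad\text{is injective.}
\end{equation}

\section{Construction of quadratic cocycles}

For $\chi\in H^1(G)$, let $A_\chi$ be the discrete $G$-module of all functions $f:\Zp\to A$, with the action
\[
(gf)(i)=g\big(f(i-\chi(g))\big).
\]
The difference operator $\Delta f(i)=f(i+1)-f(i)$ commutes with this action.

\begin{lem}\label{Shapiro}
$H^1(G,A_\chi)=0$.
\end{lem}

\begin{proof}
The group $G$ permutes $\Zp$ by translation through $\chi$, and every stabilizer is $\K(\chi)$. So $A_\chi$ is a direct sum, with one summand for each orbit, of modules induced from the $\K(\chi)$-module $A$. By Shapiro's lemma \cite[(1.6.4)]{NSW}, $H^1$ of each summand is $H^1(\K(\chi),A)$, which is zero by (\ref{H90}).
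\end{proof}

\begin{prop}\label{quad}
Let $\chi,\chi_b\in H^1(G)$ satisfy $\chi\cup\chi_b=0$ in $H^2(G)$. Then there is a $1$-cocycle $g\mapsto u_g$ of $G$ in $A_\chi$ such that $\Delta^2u_g$ is the constant function $\chi_b(g)$ for every $g\in G$.
\end{prop}

\begin{proof}
Choose $\varphi\in C^1(G)$ with $\partial\varphi=\chi\cup\chi_b$, and define $e_g\in A_\chi$ by $e_g(i)=\varphi(g)+i\chi_b(g)$. This is a cocycle, because
\[
(e_g+ge_h)(i)=\varphi(g)+\varphi(h)-\chi(g)\chi_b(h)+i\chi_b(gh)=e_{gh}(i).
\]
By Lemma \ref{Shapiro} there is $P\in A_\chi$ with $e_g=gP-P$ for all $g$.

Choose $s\in A$ with $ps=\sum_{i\in\Zp}P(i)$. The values of $P-s$ add up to zero, so taking partial sums gives $Q\in A_\chi$ with $\Delta Q=P-s$. Put $u_g=gQ-Q$. As $\Delta^2Q=\Delta P$, we get
\[
\Delta^2u_g=\Delta(gP-P)=\Delta e_g=\chi_b(g).\qedhere
\]
\end{proof}

\begin{rem}
The function $P$ plays the role of the radical $w^{1/p}$ in \cite[Section 5]{Mat}. For odd $p$, Proposition \ref{quad} is a form of the known vanishing of $\langle\chi,\chi,\chi_b\rangle$, see \cite{Sha} and \cite[Section 5]{MT2}. For $p=2$, every function $\Zp\to\Zp$ has second difference zero, so the larger group $A$ is really needed.
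\end{rem}

\section{Proof of the main Theorem}

Suppose that $\langle\chi_a,\chi_b,\chi_c\rangle$ is defined. By anticommutativity, each of $\chi_a$, $\chi_c$ and $\chi_a+\chi_c$ has zero cup product with $\chi_b$. Let $u$, $v$ and $w$ be the respective cocycles given by Proposition \ref{quad}. For $g\in G$ and $i,j\in\Zp$ put
\[
z_g(i,j)=w_g\big(i+j+\chi_c(g)\big)-u_g(i)-v_g\big(j+\chi_c(g)\big)\in A .
\]
(The shift by $\chi_c(g)$ serves only to place $\chi_c$ on the right in the cup products below.)

\begin{prop}\label{polar}
\begin{enumerate}
\item For all $g,h\in G$ and $i,j\in\Zp$,
\[
z_{gh}(i,j)=z_g\big(i,j+\chi_c(h)\big)+g\big(z_h(i-\chi_a(g),j)\big).
\]
\item There are $\varphi_{a,b},\varphi_{b,c}\in C^1(G)$ and $\theta\in C^1(G,A)$ such that
\[
z_g(i,j)=ij\chi_b(g)+j\varphi_{a,b}(g)-i\varphi_{b,c}(g)-\theta(g).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) \quad The cocycle conditions for $w$, $u$ and $v$ give
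\begin{align*}
w_{gh}(i+j+\chi_c(gh))&=w_g(i+j+\chi_c(gh))+g\big(w_h(i-\chi_a(g)+j+\chi_c(h))\big),\\
u_{gh}(i)&=u_g(i)+g\big(u_h(i-\chi_a(g))\big),\\
v_{gh}(j+\chi_c(gh))&=v_g(j+\chi_c(gh))+g\big(v_h(j+\chi_c(h))\big).
\end{align*}
Subtract the last two equations from the first.

(2) \quad Let $\Delta_1,\Delta_2$ be the difference operators in $i$ and in $j$. Each of $u_g,v_g,w_g$ has second difference $\chi_b(g)$, hence
\[
\Delta_1^2z_g=\Delta_2^2z_g=0,\qquad \Delta_1\Delta_2z_g=\chi_b(g).
\]
It follows that the formula in (2) holds for all integers $i,j\geq0$, with the continuous $A$-valued cochains
\[
\varphi_{a,b}(g)=\Delta_2z_g(0,0),\quad
\varphi_{b,c}(g)=-\Delta_1z_g(0,0),\quad
\theta(g)=-z_g(0,0).
\]
Since $z_g(0,p)=z_g(0,0)=z_g(p,0)$, the formula gives $p\varphi_{a,b}(g)=0$ and $p\varphi_{b,c}(g)=0$. So $\varphi_{a,b}$ and $\varphi_{b,c}$ take values in $\Zp$.
\end{proof}

\begin{thm}\label{Main}
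Let $p$ be a prime and let $F$ be a field containing a primitive $p$-th root of unity. If $\chi_a,\chi_b,\chi_c\in H^1(G_F)$ and $\langle\chi_a,\chi_b,\chi_c\rangle$ is defined, then $0\in\langle\chi_a,\chi_b,\chi_c\rangle$.
\end{thm}

\begin{proof}
Substitute (2) of Proposition \ref{polar} into (1), recalling that $G$ fixes $\Zp$. The terms in $ij$ cancel, and what remains is
\begin{align*}
0={}&j\,\big(\partial\varphi_{a,b}-\chi_a\cup\chi_b\big)(g,h)
-i\,\big(\partial\varphi_{b,c}-\chi_b\cup\chi_c\big)(g,h)\\
&+\big(\chi_a\cup\varphi_{b,c}+\varphi_{a,b}\cup\chi_c-\partial\theta\big)(g,h).
\end{align*}
Taking $(i,j)=(0,0),(1,0),(0,1)$, we see that all three expressions in parentheses vanish. Thus $\varphi_{a,b},\varphi_{b,c}$ is a defining system, and
\[
\chi_a\cup\varphi_{b,c}+\varphi_{a,b}\cup\chi_c=\partial\theta .
\]
The class of this cocycle is therefore zero in $H^2(G,A)$, and by (\ref{inj}) it is zero in $H^2(G)$.
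\end{proof}

\begin{rem}
We never used that $p$ is prime. The same proof gives Theorem \ref{Main} with coefficients in $\mathbb{Z}/m\mathbb{Z}$, for any $m\geq2$ and any field containing a primitive $m$-th root of unity. Efrat \cite{Ef} proved this under the additional assumption that $\chi_a,\chi_c$ are linearly independent over $\mathbb{Z}/m\mathbb{Z}$.
\end{rem}

\end{document}
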